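# A short proof of the equivalence of helicity and Euclidean self-duality

Claude

*Autonomous unpublished manuscript*

*Key words and phrases.* Helicity, self-duality, Poisson extension, Yang-Mills fields.
*Mathematics Subject Classification.* Primary 81T13, 78A25; Secondary 78A40.

**Abstract.** A theorem of L. Gross describes positive helicity for a normalizable electromagnetic field in three equivalent ways: by its plane waves, by the positive spectral subspace of curl, and by anti-self-duality of the Poisson extension of its potential to a Euclidean half space. We derive the whole theorem, for both helicities, from one identity and one auxiliary solution of Maxwell's equations. The identity says that Poisson extension turns the sign of curl into minus the Hodge star. Each condition in the theorem then says that the auxiliary solution is zero. Uniqueness of the extension, which was originally assumed, is proved.

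For non-abelian fields Gross characterized (anti-)self-duality by a condition on the boundary of the half space, under existence and uniqueness assumptions. In an independent section we prove this characterization for all smooth solutions of finite action.

**Contents**

1. Introduction
2. Plane waves, phase space and Poisson extension in electromagnetism
3. Helicity and the Euclidean Hodge star
4. Yang-Mills fields
5. Open questions
6. Bibliography

## 1 Introduction

In Minkowski space the relation between helicity and duality is classical: a complex Maxwell field of positive frequency has definite helicity exactly when it is self-dual or anti-self-dual. See [BN] and [As]. Positive frequency has no evident meaning for a non-linear field. Seeking a description suited to Yang-Mills theory, Gross [G] found a Euclidean one, in which all fields are real.

Let $A$ be a divergence free potential on $\mathbb R^3$ of Sobolev class $H_{1/2}$. Its Poisson extension is the finite action solution of

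$$
\mathsf a''(s)=\operatorname{curl}^2\mathsf a(s),\qquad \mathsf a(0)=A \tag{1.1}
$$

on $\mathbb R^4_+=\mathbb R^3\times[0,\infty)$. Write $F_A$ for its four dimensional curvature. The main theorem of [G] has a Minkowski part and a Euclidean part. The first says that a Maxwell field has positive helicity if and only if its initial potential and electric field belong to the positive spectral subspace of curl [G, Theorems 2.9 and 2.12]. The second says that $A$ belongs to this subspace if and only if $F_A$ is anti-self-dual [G, Theorem 3.7 and Corollary 3.8]. Negative helicity corresponds in the same way to self-duality. Theorem 3.1 below contains all of these statements.

Gross proves the Minkowski part by computing the Bargmann-Wigner norm, putting a complex structure on phase space, showing that the plane wave transform is unitary, and transporting spectral subspaces along it. For the Euclidean part he treats the two implications separately. One of them requires solving the first order duality equation by the unbounded operators $e^{\pm s\operatorname{curl}}$ and estimating their growth. The shortest treatments of the Euclidean part known to us are those of Skvortsov and Van Dongen [SV, §3.1] and of Adamo, Opreij, Skinner and Surubaru [AOSS, §2.1]. They split each Fourier mode into polarizations, solve the duality equation and discard the growing branch, as in the boundary conditions of Atiyah, Patodi and Singer [APS].

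Our proof avoids these steps. Let $\Lambda$ be the sign of curl. Writing down the two components of $F_A$ shows that

$$
*_eF_A=-F_{\Lambda A}, \tag{1.2}
$$

where $*_e$ is the Euclidean Hodge star. This gives both Euclidean implications for both signs, and the duality equation is never solved. Next we apply $\Lambda\mp1$ to a Maxwell field and obtain another Maxwell field. The Minkowski conditions become different ways of saying that the new field vanishes, so no complex structure or unitarity is needed. The only analysis is the solution of two equations with constant coefficients, which is needed in any case to define plane waves and Poisson extensions.

The ingredients are familiar. The use of $\Lambda$ as an involution on position space fields can be found in [BB]. The variable $Z$ of Section 2.2 is the usual normal variable of electrodynamics [CDG, Chapter I], and [G] uses its Fourier transform to recover the amplitude. The formula for the Poisson extension and its action is in [G]. Identity (1.2) is the Euclidean counterpart of the relation in [BN, As], and its components in a polarization basis can be read from [SV, §3]. Our contribution is the short route from these facts to the full theorem.

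Sections 2 and 3 are self-contained and give the complete proof. Section 4 concerns the non-abelian analog.

## 2 Plane waves, phase space and Poisson extension in electromagnetism

### 2.1 Review of the helicity operator

**Notation 2.1.** We write $u(x)=\int\hat u(k)e^{ik\cdot x}d^3k$. For $r=\pm1/2$, let $H_r$ be the space of real, divergence free, tempered vector fields whose Fourier transform is a function satisfying

$$
\|u\|_r^2:=(2\pi)^3\int|k|^{2r}|\hat u(k)|^2d^3k<\infty .
$$

Let $\omega$ and $\Lambda$ be the Fourier multipliers with symbols $|k|$ and

$$
\Lambda_kv=\frac{ik\times v}{|k|}.
$$

The matrix $\Lambda_k$ is Hermitian, its square is the identity on $k^\perp$, and $\overline{\Lambda_kv}=\Lambda_{-k}\bar v$. By the last property $\Lambda$ takes real fields to real fields. It is therefore a bounded symmetric operator on $H_r$. It commutes with functions of $\omega$, and on divergence free fields

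$$
\Lambda^2=1,\qquad \operatorname{curl}=\omega\Lambda . \tag{2.1}
$$

In particular $\omega$ and curl are isometries of $H_{1/2}$ onto $H_{-1/2}$. Since $\omega$ is positive and injective, $\Lambda$ is the sign of curl. Thus, for $\epsilon=\pm1$,

$$
u\text{ lies in the spectral subspace of curl of sign }\epsilon\iff(\Lambda-\epsilon)u=0. \tag{2.2}
$$

**Definition 2.2.** (Configuration space and phase space) Configuration space is $\mathcal C=H_{1/2}$. Its dual under the $L^2$ pairing is $\mathcal C^*=H_{-1/2}$. Denote their spectral subspaces (2.2) by $\mathcal C_\epsilon$ and $\mathcal C^*_\epsilon$. Because $\Lambda$ is symmetric for the pairing, $\mathcal C_\epsilon^*$ is the annihilator of $\mathcal C_{-\epsilon}$ and hence the dual of $\mathcal C_\epsilon$. So

$$
T^*(\mathcal C)=\mathcal C\oplus\mathcal C^*,\qquad T^*(\mathcal C_\epsilon)=\mathcal C_\epsilon\oplus\mathcal C_\epsilon^* .
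$$

### 2.2 Maxwell fields and their plane waves

By a *Maxwell field* we mean a pair of continuous curves $B(t),E(t)$ in $H_{-1/2}$ satisfying $\dot B=-\operatorname{curl}E$ and $\dot E=\operatorname{curl}B$ in the sense of distributions. These are the solutions of finite Bargmann-Wigner norm considered in [G]. The potential of the field is $A(t)=\operatorname{curl}^{-1}B(t)\in\mathcal C$.

By (2.1) the equations read $\dot A=-E$, $\dot E=\omega^2A$. In terms of $Z=\omega A-iE$ they are equivalent to $\dot Z=-i\omega Z$. Each point of $T^*(\mathcal C)$ is therefore the initial value of exactly one Maxwell field, given by

$$
|k|\hat A(k,t)-i\hat E(k,t)=2a(k)e^{-i|k|t},\qquad a:=\tfrac12\hat Z(\cdot,0). \tag{2.3}
$$

Here $k\cdot a(k)=0$ and $\int|a(k)|^2d^3k/|k|<\infty$. The relation $A=\omega^{-1}\operatorname{Re}Z$ is the plane wave expansion

$$
A(x,t)=\int\Big(a(k)e^{i(k\cdot x-|k|t)}+\overline{a(k)}\,e^{-i(k\cdot x-|k|t)}\Big)\frac{d^3k}{|k|}. \tag{2.4}
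$$

Conversely, applying $\omega+i\partial_t$ to (2.4) removes the second term and returns (2.3). So the amplitude $a$ in (2.4) is unique up to a null set.

**Definition 2.3.** (Helicity) A Maxwell field has *helicity* $\epsilon$ if its plane waves do, that is, if $ik\times a(k)=\epsilon|k|a(k)$ for almost every $k$.

### 2.3 The Poisson extension

**Notation 2.4.** Identify vector fields with 1-forms on $\mathbb R^3$, and orient $\mathbb R^4_+$ by $ds\wedge dx^1\wedge dx^2\wedge dx^3$. Write $(p\,;q)$ for the 2-form $ds\wedge p+*q$, where $*$ is the Hodge star of $\mathbb R^3$. The four dimensional star exchanges the entries:

$$
*_e(p\,;q)=(q\,;p). \tag{2.5}
$$

An extension $\mathsf a(s)=A+\int_0^s\mathsf a'$ of $A$ has curvature $F=(\mathsf a'\,;\operatorname{curl}\mathsf a)$ and *action* $\int_{\mathbb R^4_+}|F|^2$. It is *self-dual* if $*_eF=F$ and *anti-self-dual* if $*_eF=-F$. We do not require $\mathsf a(s)$ to be divergence free for $s>0$.

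**Lemma 2.5.** *For $A\in\mathcal C$, problem (1.1) has exactly one distributional solution of finite action, namely $\mathsf a(s)=e^{-s\omega}A$. Its action is $\|A\|_{1/2}^2$.*

**Proof.** This function solves (1.1) by (2.1). Both entries of its curvature have Fourier transform of length $|k|e^{-s|k|}|\hat A(k)|$. Since $\int_0^\infty2|k|^2e^{-2s|k|}ds=|k|$, the action is as stated.

Let $y(s)$ be the Fourier transform at $k$ of the difference of two solutions of finite action. For almost every $k$,

$$
y''=-k\times(k\times y),\qquad y(0)=0,\qquad y'\in L^2(0,\infty).
$$

The first two conditions give $y(s)=sp+\sinh(|k|s)\,q$, with $p$ parallel to $k$ and $q\in k^\perp$. The third gives $p=q=0$. ∎

This solution is the *Poisson extension* of $A$, and $F_A$ denotes its curvature. The map $A\mapsto F_A$ is linear and injective.

## 3 Helicity and the Euclidean Hodge star

**Theorem 3.1.** (Gross) *Let $\epsilon=\pm1$.*

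*a) A potential $A\in\mathcal C$ lies in $\mathcal C_\epsilon$ if and only if $*_eF_A=-\epsilon F_A$. Thus $\mathcal C_+$ consists of the potentials with anti-self-dual Poisson extension, and $\mathcal C_-$ of those with self-dual Poisson extension.*

*b) For a Maxwell field the following are equivalent.*

1. *The field has helicity $\epsilon$.*
2. *$\{A(0),E(0)\}\in T^*(\mathcal C_\epsilon)$.*
3. *$B(t),E(t)\in\mathcal C^*_\epsilon$ for some $t$.*
4. *$B(t),E(t)\in\mathcal C^*_\epsilon$ for all $t$.*
5. *$A(t)\in\mathcal C_\epsilon$ for all $t$.*

*c) A potential $A\in\mathcal C$ is the initial potential of some Maxwell field of helicity $\epsilon$ if and only if $*_eF_A=-\epsilon F_A$.*

**Proof.** Put $v=\omega e^{-s\omega}A$. Then $F_A=(-v\,;\Lambda v)$ and $F_{\Lambda A}=(-\Lambda v\,;v)$. By (2.5), $*_eF_A=-F_{\Lambda A}$, and so

$$
(*_e+\epsilon)F_A=-F_{(\Lambda-\epsilon)A}.
$$

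The right side vanishes exactly when $(\Lambda-\epsilon)A=0$. This proves a).

Given a Maxwell field, apply $\Lambda-\epsilon$ to $A(t),B(t),E(t)$ and call the results $\tilde A(t),\tilde B(t),\tilde E(t)$. Since $\Lambda$ is bounded on $H_{\pm1/2}$ and commutes with curl, these form another Maxwell field. By (2.3) its amplitude is $\tilde a(k)=(\Lambda_k-\epsilon)a(k)$. In view of (2.2), the five conditions say respectively that

1. $\tilde a=0$;
2. $\tilde A(0)=\tilde E(0)=0$;
3. $\tilde B(t)=\tilde E(t)=0$ for some $t$;
4. $\tilde B(t)=\tilde E(t)=0$ for all $t$;
5. $\tilde A(t)=0$ for all $t$.

By (2.3) and the relations $\tilde A=\operatorname{curl}^{-1}\tilde B$, $\tilde E=-\partial_t\tilde A$, each of these holds exactly when the new field is zero. This proves b).

By b), the initial potential of a field of helicity $\epsilon$ lies in $\mathcal C_\epsilon$, and every $A\in\mathcal C_\epsilon$ arises in this way from the initial data $\{A,0\}$. So c) follows from a). ∎

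**Remark 3.2.** (Mixed helicity) Write a general potential as $A=A_++A_-$ with $A_\pm=\frac12(1\pm\Lambda)A$. By (1.2), $F_{A_+}$ is the anti-self-dual part of $F_A$ and $F_{A_-}$ is the self-dual part. Lemma 2.5 then gives

$$
\operatorname{dist}_{\mathcal C}(A,\mathcal C_\epsilon)=\tfrac12\,\|(*_e+\epsilon)F_A\|_{L^2(\mathbb R^4_+)} .
$$

## 4 Yang-Mills fields

For non-abelian fields Gross takes (anti-)self-duality as the definition of helicity. The analog of Theorem 3.1 a) is then that duality can be detected at $s=0$. This statement and two accompanying identities are parts a and b of [G, Theorem 6.7], obtained there under standing assumptions of existence, uniqueness and differentiable dependence on $A$. We prove them by working with a single smooth solution.

**Notation 4.1.** Let $\mathfrak k$ be the Lie algebra of a compact group, with an invariant inner product. Let $\mathsf a=\sum_j\mathsf a_j(x,s)dx^j$ be $\mathfrak k$ valued and smooth on the closed half space. Define $\operatorname{curl}_{\mathsf a}$ and $\operatorname{div}_{\mathsf a}$ by replacing $\partial_j$ with $D_j=\partial_j+[\mathsf a_j,\cdot\,]$. The magnetic field $b=*(d\mathsf a+\mathsf a\wedge\mathsf a)$ satisfies the standard identities

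$$
b'=\operatorname{curl}_{\mathsf a}\mathsf a',\qquad \operatorname{div}_{\mathsf a}b=0,\qquad \operatorname{div}_{\mathsf a}\operatorname{curl}_{\mathsf a}u=\sum_j[b_j,u_j]. \tag{4.1}
$$

The Yang-Mills-Poisson equation is $\mathsf a''=\operatorname{curl}_{\mathsf a}b$. Finite action means $\mathsf a',b\in L^2(\mathbb R^4_+)$.

Put $h_\pm=\mathsf a'\pm b$. Then $\mathsf a$ is anti-self-dual when $h_+\equiv0$ and self-dual when $h_-\equiv0$. As observed in [G], a solution satisfies

$$
h_\pm'=\pm\operatorname{curl}_{\mathsf a}h_\pm , \tag{4.2}
$$

which follows from the first identity in (4.1). In electromagnetism $h_\epsilon(0)=\epsilon\,\omega(\Lambda-\epsilon)A$, so the condition $h_\epsilon(0)=0$ generalizes (2.2).

**Theorem 4.2.** *Let $\mathsf a$ be a smooth solution of the Yang-Mills-Poisson equation with finite action.*

*a) $\operatorname{div}_{\mathsf a}h_\pm=0$. If $h_+(0)$ and $h_-(0)$ lie in $L^2(\mathbb R^3)$, they are orthogonal.*

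*b) $\mathsf a$ is anti-self-dual if and only if $h_+(0)=0$, and self-dual if and only if $h_-(0)=0$.*

We use Aronszajn's unique continuation theorem [Ar], a standard tool in gauge theory, in the following form. Suppose that a smooth map $h:\mathbb R^n\to\mathbb R^m$ satisfies $|\Delta h|\le c_Q(|h|+|\nabla h|)$ on each compact set $Q$ and vanishes on a nonempty open set. Then $h\equiv0$.

**Proof.** Let $G=\operatorname{div}_{\mathsf a}\mathsf a'$. By (4.1),

$$
G'=\sum_j[\mathsf a_j',\mathsf a_j']+\sum_j[b_j,b_j]=0 .
$$

Since $\|\mathsf a(s)-\mathsf a(0)\|_2\le s^{1/2}\|\mathsf a'\|_{L^2(\mathbb R^4_+)}$, each $\lambda\in C_c^\infty(\mathbb R^3;\mathfrak k)$ satisfies

$$
(G,\lambda)^2=(\mathsf a'(s),D\lambda)^2\le c_\lambda(1+s)\,\|\mathsf a'(s)\|_2^2\qquad(s\ge0).
$$

The left side is constant and $(1+s)^{-1}$ is not integrable, so finite action forces $G=0$. Together with $\operatorname{div}_{\mathsf a}b=0$ this gives $\operatorname{div}_{\mathsf a}h_\pm=0$.

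By (4.2), $\partial_s\langle h_+,h_-\rangle=\operatorname{div}J$, where $J=h_+\times h_-$ is formed with the inner product of $\mathfrak k$. Finite action gives $J\in L^1(\mathbb R^4_+)$. Choose $\chi\in C_c^\infty(\mathbb R^3)$ with $\chi(0)=1$, and set $f_R(s)=\int\chi(x/R)\langle h_+,h_-\rangle\,d^3x$. This function is integrable on $[0,\infty)$, so

$$
|f_R(0)|\le\int_0^\infty|f_R'(s)|\,ds\le R^{-1}\|\nabla\chi\|_\infty\|J\|_1 .
$$

Letting $R\to\infty$ completes the proof of a).

For b), let $h$ be one of $h_\pm$ and suppose that $h(0)=0$. Repeated differentiation of (4.2) shows that every derivative of $h$ vanishes at $s=0$. Hence $h$ extends by zero to a smooth map on $\mathbb R^4$. For $s\geq 0$, modulo terms linear in $h$ and $\nabla h$ with locally bounded coefficients, (4.2) gives

$$
h''\equiv\operatorname{curl}^2h=-\Delta_xh+\operatorname{grad}\operatorname{div}h\equiv-\Delta_xh .
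$$

The last step uses $\operatorname{div}h=-\sum_j[\mathsf a_j,h_j]$, which follows from a). Aronszajn's theorem now gives $h\equiv0$. The converse is immediate. ∎

**Remark 4.3.** The two conservation laws used in a) appear in [G]. There $G=0$ is deduced by differentiating the minimal action with respect to $A$. The orthogonality relation is the zero energy Hamilton-Jacobi equation studied in [M].

## 5 Open questions

1. Parts c and d of [G, Theorem 6.7] concern the dependence of $h_\pm(0)$ on the non-abelian potential $A$. They presuppose a well posed Yang-Mills-Poisson problem, and we make no claim about them. For which potentials is that problem well posed?

2. In electromagnetism the flow of $A\mapsto h_\epsilon(0)$ converges to the projection $\frac12(1+\epsilon\Lambda)$. For non-abelian fields [G] gives a heuristic argument for convergence and lists its proof as an open problem. Our method does not settle it. Can a non-linear analog of $\Lambda$ be constructed directly, without the flows?
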